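\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{construction}{Construction}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\len}{len}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\F}{\mathbf F}
\newcommand{\calG}{\mathcal G}
\newcommand{\calN}{\mathcal N}
\newcommand{\calO}{\mathcal O}

\begin{document}

\title{Iwasawa growth formulas for class groups in Kummer towers}
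\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime, $F$ a number field, and $\alpha\in F^\times$ an
element of infinite order. We prove that the $p$-rank of the class group of
$F(\alpha^{1/p^n})$ is $\mu p^n+\kappa n+O(1)$ with $\kappa$ an integer.
For abelian $F$ we have $\mu=0$. In particular, the $p$-ranks for the pure
fields $\Q(\alpha^{1/p^n})$ are at most logarithmic in the degree.
When the ranks are bounded, the exponent $e_n$ of $p$ in the class number
equals $\lambda n+\nu$ for large $n$. For abelian $F$, without any
assumption on the ranks, either $e_n=\lambda n+O(1)$ or
$e_n\geq n^2/2-O(n)$. The invariant $\kappa$, which has no counterpart for
$\Z_p$-extensions, can be arbitrarily large.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent
\textbf{Class groups in $\Z_p$-extensions and Kummer towers.}
Let $p$ be an odd prime. Given a tower of number fields
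$K_0\subset K_1\subset\cdots$, let $A_n$ be the $p$-part of the class group
of $K_n$, and put
\[
r_n=\dim_{\F_p}A_n/pA_n,\qquad |A_n|=p^{e_n}.
\]
For the layers of a $\Z_p$-extension, Iwasawa's theory gives
\begin{equation}\label{eq:iwasawa}
r_n=\mu'p^n+O(1),\qquad e_n=\mu''p^n+\lambda n+\nu\quad(n\gg0)
\end{equation}
(see \cite{Iw59} and \cite[\S13.3]{Was97}). The constants $\mu'$ and
$\mu''$ vanish together. They vanish for the cyclotomic $\Z_p$-extension of
an abelian field, by the theorem of Ferrero--Washington \cite{FW79}.

The simplest non-Galois analogue of a $\Z_p$-extension is a \emph{Kummer
tower}. Let $F$ be a number field, let $\alpha\in F^\times$ have infinite
order, and put
\[
K_n=F(\alpha_n),\qquad \alpha_0=\alpha,\quad \alpha_{n+1}^p=\alpha_n.
\]
The problem of finding the analogue of \eqref{eq:iwasawa} for these towers
is considered in \cite{Lei17,LOXZ22,Li25}. The difficulty is that there is
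no Galois action making $\varprojlim A_n$ a module over $\Z_p[[T]]$. Our
main result determines the growth of the ranks in every Kummer tower, to the
same precision as \eqref{eq:iwasawa}.

We say that $F$ satisfies (Iw) if the $\mu$-invariant of the cyclotomic
$\Z_p$-extension of $F(\zeta_p)$ vanishes. This holds when $F/\Q$ is
abelian, and is conjectured to hold always. We write $\len$ for the length of
a $\Z_p$-module.

\begin{theoremA}[{\normalfont = Theorem~\ref{thm:rank}}]
For every Kummer tower there are a rational number $\mu\geq0$ and an integer
$\kappa\geq0$ such that
\[
r_n=\mu p^n+\kappa n+O(1).
\]
If $F$ satisfies (Iw), then $\mu=0$, and for each $j\geq1$ there is an
integer $\kappa_j\geq0$ with $\len(A_n/p^jA_n)=\kappa_jn+O(1)$.
\end{theoremA}

Thus, for every rational number $\alpha\neq0,\pm1$, the class group of
$\Q(\alpha^{1/p^n})$ has $p$-rank $\kappa n+O(1)$. Finite generation of the
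relevant Iwasawa module gives only the bound $O(p^n)$. We next turn to class
numbers.

\begin{theoremB}[{\normalfont = Theorem~\ref{thm:order}}]
\leavevmode
\begin{enumerate}
\item If $\mu=\kappa=0$, there are integers $\lambda\geq0$ and $\nu$ such that
$e_n=\lambda n+\nu$ for all large $n$.
\item If $F$ satisfies (Iw), then either $e_n=\lambda n+O(1)$ for an integer
$\lambda\geq0$, or
\[
e_n\geq\len(A_n/p^nA_n)\geq n^2/2-O(n).
\]
\end{enumerate}
\end{theoremB}

Neither the term $\kappa n$ nor the quadratic alternative can be removed.

\begin{theoremC}[{\normalfont = Theorem~\ref{thm:example}}]
For every odd prime $p$ and every $C>0$, there is a Kummer tower over an
abelian field with $\mu=0$, $\kappa\geq C$, and $e_n\geq Cn^2$ for large $n$.
\end{theoremC}

\begin{rem}\label{rem:limits}
Two questions are not settled here. We do not know whether $\kappa>0$ occurs
for $F=\Q$. Also, under (Iw), Theorem A gives $\len(A_n/p^nA_n)=O(n^2)$, but
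in the quadratic case we prove no upper bound for $e_n$ itself. For the towers
of Theorem C we therefore exclude a formula $e_n=\mu''p^n+\lambda n+O(1)$
only when $\mu''=0$.
\end{rem}

\noindent
\textbf{Origin of the linear term.}
After discarding finitely many layers, the Galois closure $L$ of the tower has
group $G=H\rtimes\Gamma$. Here $H\simeq\Z_p$ has a generator $\tau$, and
$\Gamma\subset\Z_p^\times$ is open with a generator $\gamma$. Put
$T=\tau-1$. The commutation relation in $G$ makes $\gamma$ semilinear for
the substitution $1+T\mapsto(1+T)^\gamma$.

\begin{construction}[see Definition~\ref{def:resonant} and
Theorem~\ref{thm:log}]
Assume (Iw) for simplicity. Let $X$ be the unramified Iwasawa module of $L$,
and let $M$ be the quotient of $X/pX$ by its $T$-power torsion. It is finite
free over $\F_p[[T]]$, with a semilinear action of $\gamma$. Call a rank-one
module \emph{resonant} if it is a limit of the modules $T^j\F_p[[T]]$,
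$j\in\Z$. Divide $M$ by saturated resonant submodules of rank one until none
is left. If this takes $s$ steps, then
\[
\kappa=s\cdot[\Z_p^\times:\Gamma].
\]
\end{construction}

Up to a bounded error, $r_n$ is the dimension of the space of solutions of
$\gamma x\equiv x\pmod{T^{p^n}}$ in $M/T^{p^n}M$. By compactness, arbitrarily
accurate solutions force a resonant submodule. On such a submodule we count
the solutions explicitly, and each $p$-adic scale contributes
$[\Z_p^\times:\Gamma]$ of them on average. The main point is that these
counts add in extensions. The obstruction space is as large as the space of
solutions, but all but boundedly many obstructions vanish after the range of
allowed powers of $T$ is doubled. Since the count is logarithmic, this
doubling costs only $O(1)$.

\noindent
\textbf{Some related works.}
For the Galois layers of a $p$-adic Lie extension, asymptotic formulas are due
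to Perbet \cite{Per11}, Lei \cite{Lei17}, and Liang--Lim \cite{LL18}.
Caputo--Nuccio \cite{CN} study non-Galois towers of dihedral type, for which
the analogue of $\Gamma$ is finite. Li--Ouyang--Xu--Zhang \cite{LOXZ22}
determine $A_n$ in several families of Kummer towers in which it stabilizes.
Li \cite{Li25} extends Fukuda's stabilization theorem to potential cyclic
towers, which include radical towers, and gives a class number formula of
Iwasawa's shape for potential $\Z_p$-extensions.

A formula $e_n=\mu''p^n+\lambda n+O(1)$ for certain Kummer towers is stated in
\cite[Corollary~3.4]{Lei17}. Its proof treats the coinvariants $X_\Gamma$ as a
module over $\Z_p[[H]]$. Since $\Gamma$ is not normal in $G$, this structure
need not exist, and Remark~\ref{rem:no-module} shows that it fails to exist
for some towers satisfying the hypotheses of that paper. We use no result of
\cite{Lei17} or \cite{Li25}.

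The basis in Lemma~\ref{lem:unit} is due to Sen \cite{Sen69}, and the descent
in Proposition~\ref{prop:control} builds on Iwasawa's. Theorem C adapts
Iwasawa's genus-theoretic construction of positive $\mu$-invariants
\cite{Iw73}. That CM fields give large unramified Iwasawa modules over
$p$-adic Lie extensions was shown by Hachimori--Sharifi \cite{HS05}.
Semilinear actions like ours also appear, for curves over finite fields, in
work of Asvin G.\ \cite{Asv23}.

\section{Notation}

\begin{notn}\label{notn}
Let $p>2$ and let $\Gamma\subset\Z_p^\times$ be an open subgroup. Write
\[
\Gamma=\Delta\times(1+p^m\Z_p),\qquad \delta=|\Delta|,\qquad
\iota=[\Z_p^\times:\Gamma]=(p-1)p^{m-1}/\delta,
\]
where $m\geq1$ and $\delta\mid p-1$. Fix a topological generator $\gamma$ of
$\Gamma$. Let $H\simeq\Z_p$ have generator $\tau$, and put
\[
G=H\rtimes\Gamma,\qquad G_n=H^{p^n}\rtimes\Gamma,\qquad
G'=H\rtimes(1+p^m\Z_p),
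\]
where $g\tau g^{-1}=\tau^g$ for $g\in\Gamma$. Identify $\Z_p[[H]]$ with
$\Lambda=\Z_p[[T]]$ by $\tau\mapsto1+T$, and set
\[
R=\F_p[[T]],\qquad \omega_n=(1+T)^{p^n}-1,\qquad \xi_n=\omega_n/T.
\]
Each $\gamma(\omega_n)/\omega_n$ is a unit of $\Lambda$. Let $c\in R^\times$
be the reduction of $\gamma(T)/T$.

A \emph{$G$-module} is a compact $\Z_p[[G]]$-module. It is a $\Lambda$-module
with a semilinear action of $\Gamma$, and its coinvariants are
\[
M_\Gamma=M/(\gamma-1)M,\qquad
M_{G_n}=M/\bigl(\omega_nM+(\gamma-1)M\bigr).
\]
For a finitely generated $\Z_p$-module $B$, put $d(B)=\dim_{\F_p}B/pB$.
This does not increase on passing to a subquotient. We often write $B/p^j$
for $B/p^jB$.

\noindent
\textbf{Convention.}
Implied constants may depend on $\Gamma$ and on the module or tower under
discussion. They never depend on $n$, or on the integers $a,b$ below.
\end{notn}

\section{Semilinear actions on Laurent series}

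In this section we count approximate fixed vectors of $\gamma$. The outcome is
the logarithmic law of Theorem~\ref{thm:log}.

\subsection{Lattices}

\begin{defn}
A \emph{lattice} is a $G$-module $M$ which is finitely generated over
$\Lambda$, is killed by a power of $p$, and has no $T$-torsion. For integers
$a<b$, form the finite $\Gamma$-module $M_{a,b}=T^aM/T^bM$, a subquotient of
$M[1/T]$. Let $H^0(M_{a,b})$ and $H^1(M_{a,b})$ be the kernel and cokernel of
$\gamma-1$ on it, and let $h_M(a,b)$ be their common length.
\end{defn}

A short exact sequence of lattices induces short exact sequences of the
modules $M_{a,b}$, and hence six-term exact sequences in $H^0$ and $H^1$. We
first treat the lattice $R$.

\begin{lem}\label{lem:unit}
For all integers $a<b$, the following hold.
\begin{enumerate}
\item $h_R(a,b)=\iota\log_p(b-a)+O(1)$.
\item If $a'\leq2a-b$, the image of $H^1(R_{a,b})\to H^1(R_{a',b})$ has
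dimension at most $p^m$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $v$ be the $T$-adic valuation and let $\sigma=1+p^m\in\Gamma$. The groups
$H^0$ and $H^1$ are the $\Gamma$-invariants and $\Gamma$-coinvariants. They are
therefore the kernel and cokernel of $\sigma-1$ on $R_{a,b}^\Delta$.

Following Sen, put
\[
z_i=\prod_{l=0}^{i-1}\sigma^l(T)\quad(i\geq0),\qquad
z_i=\prod_{l=i}^{-1}\sigma^l(T)^{-1}\quad(i<0).
\]
Then $v(z_i)=i$ and $\sigma(z_i)/z_i=\sigma^i(T)/T$. Since
$v_p(\sigma^i-1)=m+v_p(i)$, we have $v(\sigma^i(T)-T)=p^{m+v_p(i)}$. Hence
\[
v\bigl((\sigma-1)z_i\bigr)=\beta(i):=i+p^{m+v_p(i)}-1,
\]
with $\beta(0)=\infty$. The map $i\mapsto\beta(i)+1$ permutes the nonzero
integers of each given $p$-adic valuation. Thus $\beta$ is a bijection from
$\Z\setminus\{0\}$ to $\Z\setminus\{-1\}$, and it preserves residues modulo
$\delta$.

The group $\Delta$ acts on $T^iR/T^{i+1}R$ by the $i$-th power of a faithful
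character. So averaging over $\Delta$ preserves the leading term of any
element whose valuation is divisible by $\delta$. For $i\in\delta\Z$, let
$x_i$ be the average of $z_i$. Then $v(x_i)=i$ and
$v((\sigma-1)x_i)=\beta(i)$, and the $x_i$ with $a\leq i<b$ form a basis of
$R_{a,b}^\Delta$. As $\beta$ is injective,
\begin{equation}\label{eq:count}
h_R(a,b)=\#\{i\in\delta\Z:\ a\leq i<b,\ i>b-p^{m+v_p(i)}\}.
\end{equation}

Let $s_0\geq0$ be minimal with $p^{m+s_0}>b-a$, so that
$s_0=\log_p(b-a)+O(1)$. Any $b-a$ consecutive integers include at most $p^m$
multiples of $p^{s_0}$. In particular these multiples contribute $O(1)$ to
\eqref{eq:count}.

For $s\geq0$, put $\epsilon_s=1$ if $\delta$ divides $\lfloor b/p^s\rfloor$, and
$\epsilon_s=0$ otherwise. The multiples of $p^s$ in the interval
$(b-p^{m+s},b]$ are $p^s$ times $p^m$ consecutive integers ending at
$\lfloor b/p^s\rfloor$. Since $\delta\mid p^m-1$, exactly
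$(p^m-1)/\delta+\epsilon_s$ of them are divisible by $\delta$. Likewise, the
interval contains $(p^{m-1}-1)/\delta+\epsilon_{s+1}$ multiples of
$\delta p^{s+1}$. So it contains $\iota+\epsilon_s-\epsilon_{s+1}$ elements of
$\delta\Z$ of valuation $s$. For $s<s_0$ the interval lies in $(a,b]$. Summing
over these $s$, and discarding $i=b$ if it was counted, gives
$h_R(a,b)=\iota s_0+O(1)$. This proves (1).

For (2), we may form a basis of $R_{a,b}^\Delta$ by choosing any
$\Delta$-invariant element of valuation $l$ for each $l\in\delta\Z\cap[a,b)$.
If $p^{s_0}\nmid l+1$, then $l=\beta(i)$ with
\[
i=l+1-p^{m+v_p(l+1)}>a-(b-a)\geq a'.
\]
In this case we choose $(\sigma-1)x_i$, which vanishes in $H^1(R_{a',b})$. At
most $p^m$ values of $l$ remain.
\end{proof}

\subsection{Resonance}

A lattice $M$ killed by $p$ is finite free over $R$. For $x\in M[1/T]$, put
$v(x)=\sup\{a:x\in T^aM\}$.

\begin{defn}\label{def:resonant}
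A \emph{resonant line} is a lattice $Re$, free of rank one over $R$, such that
$\gamma e=ue$ with $u$ in the closure of $\{c^j:j\in\Z\}$ in $R^\times$.
A lattice $M$ is \emph{non-resonant} if $pM=0$ and there is an integer $N\geq1$
such that
\begin{equation}\label{eq:nonres}
v\bigl((\gamma-1)x\bigr)<v(x)+N\qquad\text{for all nonzero }x\in M[1/T].
\end{equation}
\end{defn}

\begin{lem}\label{lem:alternative}
\leavevmode
\begin{enumerate}
\item Lemma~\ref{lem:unit} holds for every resonant line in place of $R$.
\item A lattice $M$ killed by $p$ is either non-resonant or contains a resonant
line $M'$ such that $M/M'$ is a lattice.
\item If $M$ satisfies \eqref{eq:nonres}, then $h_M(a,b)$ is bounded and
\[
T^{a+N}M\subset(\gamma-1)T^aM\qquad(a\in\Z).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Given $a'\leq a<b$, choose $j\in\Z$ with $u\equiv c^j\pmod{T^{b-a'}}$. Then
$e\mapsto T^j$ identifies the inclusion $(Re)_{a,b}\subset(Re)_{a',b}$
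equivariantly with $R_{a+j,b+j}\subset R_{a'+j,b+j}$.

(2) Suppose that \eqref{eq:nonres} fails for every $N$. Then there are
$x_i=T^{a_i}e_i$, with $e_i\in M\setminus TM$, such that
\[
T^{-a_i}(\gamma-1)x_i=c^{a_i}\gamma e_i-e_i\longrightarrow0.
\]
Both $M\setminus TM$ and $R^\times$ are compact. Along a subsequence,
$e_i\to e\notin TM$ and $c^{-a_i}\to u$. Then $\gamma e=ue$, and we take $M'=Re$.

(3) If $(\gamma-1)x\in T^bM$, then $v(x)>b-N$. Hence
$h_M(a,b)\leq N\operatorname{rank}_RM$. Let $W_l$ be the image of
$T^lM\cap(\gamma-1)M[1/T]$ in $T^lM/T^{l+1}M$. Choose $k>0$ with
$c^k\equiv1\pmod{T^N}$. If $y=(\gamma-1)x\in T^lM$, then $v(x)>l-N$, so
\[
T^{\mp k}(\gamma-1)(T^{\pm k}x)=y+(c^{\pm k}-1)\gamma x
\equiv y\pmod{T^{l+1}M}.
\]
It follows that $W_{l+k}=T^kW_l$. If one $W_l$ were a proper subspace, this would
hold for infinitely many $l\geq0$. The dimension of $H^1(M_{0,b})$ would then tend
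to infinity with $b$, a contradiction. So every $y\in T^lM$ is congruent modulo
$T^{l+1}M$ to $(\gamma-1)x$ for some $x\in T^{l-N}M$. Successive approximation
gives the inclusion.
\end{proof}

\subsection{The logarithmic law}

\begin{thm}\label{thm:log}
Every lattice $M$ has a finite filtration whose graded pieces are resonant lines
or non-resonant lattices. If $s$ of the pieces are resonant lines and
$\kappa(M)=s\iota$, then
\[
h_M(a,b)=\kappa(M)\log_p(b-a)+O(1),\qquad
\len M_{G_n}=\kappa(M)\,n+O(1).
\]
If $pM=0$ and $\kappa(M)=0$, then $M$ is non-resonant.
\end{thm}

\begin{proof}
Both $M[p]$ and $M/M[p]\simeq pM$ are lattices. So $M$ is a successive extension
of lattices killed by $p$, and Lemma~\ref{lem:alternative}(2) gives the
filtration.

We prove the first formula by induction on the number of pieces. Let $M'$ be the
first piece and $M''=M/M'$. If $M'$ is non-resonant, the six-term sequence gives
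$h_M=h_{M''}+O(1)$. Suppose that $M'$ is a resonant line. The same sequence gives
\[
h_M(a,b)\leq h_{M'}(a,b)+h_{M''}(a,b).
\]
For the lower bound we may assume $b-a\geq2$. Put $a_1=\lceil(a+b)/2\rceil$, so
that $a\leq2a_1-b$ and $a_1<b$. On the subgroup
$H^0(M''_{a_1,b})\subset H^0(M''_{a,b})$, the connecting map to $H^1(M'_{a,b})$
factors through $H^1(M'_{a_1,b})$. By Lemma~\ref{lem:alternative}(1), the image of
this subgroup has length at most $p^m$. Therefore
\[
h_M(a,b)\geq h_{M'}(a,b)+h_{M''}(a_1,b)-p^m.
\]
Since $\log_p(b-a_1)=\log_p(b-a)+O(1)$, the induction is complete. In particular,
$\kappa(M)$ does not depend on the filtration.

Suppose $p^jM=0$ and $n\geq j$. We have $T^{jp^n}\in(\omega_n,p^j)$ and
$\omega_n\in(T^{p^{n-j}},p^j)$. Taking cokernels of $\gamma-1$ gives
\[
h_M(0,p^{n-j})\leq\len M_{G_n}\leq h_M(0,jp^n),
\]
which proves the second formula. The last assertion follows from
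Lemma~\ref{lem:alternative}(2), since a resonant line in $M$ makes $h_M$ unbounded.
\end{proof}

\section{Coinvariants of Iwasawa modules}

We now pass from lattices to finitely generated $G$-modules. The first result of
this section controls ranks, and the other two control orders.

\subsection{Modules in characteristic \texorpdfstring{$p$}{p}}

Call a finitely generated $\F_p[[G]]$-module $M$ \emph{negligible} if the dimensions
of the groups $H_i(G_n,M)$ are bounded in $i$ and $n$. If two terms of a short exact
sequence are negligible, so is the third.

\begin{lem}\label{lem:negligible}
A finitely generated $\F_p[[G]]$-module killed by a power of $T$ is negligible. So is
a non-resonant lattice.
\end{lem}

\begin{proof}
In the first case we may assume $TM=0$, so that $M$ is finitely generated over
$\F_p[[\Gamma]]$. The homology of $H^{p^n}$ with coefficients in $M$ is $M$ in
degree $0$, and a twist of $M$ independent of $n$ in degree $1$. Both have finite
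$\Gamma$-homology, and we conclude by the Hochschild--Serre spectral sequence. In the
second case $\omega_n$ is injective on $M$. The only groups that can be nonzero are
then $H_0(G_n,M)=H^1(M_{0,p^n})$ and $H_1(G_n,M)=H^0(M_{0,p^n})$, and these are
bounded.
\end{proof}

We recall some standard facts about $\Omega=\F_p[[G']]$ (see
\cite[Chapter~7]{DDMS} and \cite[\S\S2--3]{Ven02}). The group $G'$ is uniform of
dimension two, so the graded ring of $\Omega$ is a polynomial ring in two variables.
Consequently $\Omega$ is a Noetherian local domain of global dimension two, and
$\Ext^2_\Omega(-,\Omega)$ is finite on finitely generated modules. Let $M$ be a
finitely generated $\Omega$-module. Its bidual $M^{**}$ is a second syzygy, and hence
free. The map $M\to M^{**}$ has kernel the torsion submodule $M_{\mathrm{tors}}$. Its
cokernel is $\Ext^2$ of the Auslander transpose of $M$, and hence finite. If $M$ is a
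$G$-module, this map is $G$-equivariant.

\begin{thm}\label{thm:modp}
Let $M$ be a finitely generated $\F_p[[G]]$-module of rank $\rho$ over $\Omega$. The
quotient $M^\circ$ of $M_{\mathrm{tors}}$ by its $T$-power torsion is a lattice, and
\[
\dim M_{G_n}=\frac{\rho}{\delta}\,p^n+\kappa(M^\circ)\,n+O(1).
\]
\end{thm}

\begin{proof}
Put $P=M^{**}$ and $W=P_{G'}$. Lifting $W$ to $P$ equivariantly for $\Delta$ gives
$P\simeq\F_p[[G]]\otimes_{\F_p[\Delta]}W$. So $P$ has no higher $G_n$-homology, and
$P_{G_n}=\F_p[G_n\backslash G]\otimes_{\F_p[\Delta]}W$. The $\Delta$-set
$G_n\backslash G\simeq\Z/p^n$ consists of one fixed point and $(p^n-1)/\delta$ free
orbits. Thus $\dim P_{G_n}=\rho p^n/\delta+O(1)$.

The module $Q=M/M_{\mathrm{tors}}$ has finite index in $P$, and finite modules are
negligible. Hence $H_1(G_n,Q)$ is bounded, $\dim Q_{G_n}=\dim P_{G_n}+O(1)$, and
\[
\dim M_{G_n}=\rho p^n/\delta+\dim(M_{\mathrm{tors}})_{G_n}+O(1).
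\]
By Lemma~\ref{lem:negligible} we may replace $M_{\mathrm{tors}}$ by $M^\circ$ here.

By Theorem~\ref{thm:log}, it remains to show that $M^\circ$ is finitely generated over
$R$. Any $x\in M^\circ$ is killed by a nonzero $f\in\Omega$. Since $M^\circ$ has no
$T$-torsion, we may take $f\notin T\Omega=\Omega T$. Then $\Omega x/T\Omega x$ is a
quotient of $\F_p[[1+p^m\Z_p]]$ by a nonzero ideal, so it is finite. By the topological
Nakayama lemma, $\Omega x$ is finitely generated over $R$. Finally, $M^\circ$ is a finite
sum of such modules.
\end{proof}

\subsection{Integral modules}

\begin{prop}\label{prop:contraction}
Let $Y$ be a finitely generated $G$-module with $\dim(Y/p)_{G_n}$ bounded. Then
$Y_\Gamma$ is finitely generated over $\Z_p$, and the images $Y_n$ of $\xi_nY$ in
$Y_\Gamma$ satisfy $Y_{n+1}=pY_n$ for all large $n$.
\end{prop}

\begin{proof}
The group $Y_\Gamma/p=\varprojlim(Y/p)_{G_n}$ is finite, which gives the first
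assertion. By Theorems~\ref{thm:modp} and~\ref{thm:log}, $Y/p$ is $\Omega$-torsion and
$M=(Y/p)^\circ$ is non-resonant. Let $N$ be as in \eqref{eq:nonres}. Choose $b\geq0$
such that $T^b$ kills the $T$-power torsion of $Y/p$. Then $T^b(Y/p)$ maps
isomorphically onto $T^bM$. Put $k=b+N$.

For $\theta\in\Lambda$, write $[\theta]$ for the image of $\theta Y$ in $Y_\Gamma$. Let
$\theta=T^i\xi_n$ with $i,n\geq0$. Then $\theta\equiv T^s\pmod p$ for some $s$, and
$u=\gamma(\theta)/\theta$ is a unit congruent to $c^s$ modulo $p$. On $M[1/T]$ we have
$u\gamma-1=T^{-s}(\gamma-1)T^s$. So Lemma~\ref{lem:alternative}(3) gives
$T^kM\subset(u\gamma-1)T^bM$, and hence
\[
T^kY\subset(u\gamma-1)Y+pY.
\]
Multiplying by $\theta$, and using $\theta(u\gamma-1)=(\gamma-1)\theta$, we obtain
$[T^k\theta]\subset p[\theta]$. Two applications give
$[T^{2k}\xi_n]\subset p^2Y_n$ for every $n$.

Now $\xi_{n+1}/\xi_n\equiv p\pmod{\omega_n}$, and $\omega_n\in(T^{2k},p^2)$ for large
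$n$. For such $n$ we get $Y_{n+1}\subset pY_n$ and $pY_n\subset Y_{n+1}+p^2Y_n$.
Nakayama's lemma finishes the proof.
\end{proof}

\begin{prop}\label{prop:quadratic}
Let $P$ be a $G$-module which is finite free over $\Lambda$. Then
\[
\len(P_{G_n}/p^n)\geq\kappa(P/p)\,n^2/2-O(n).
\]
\end{prop}

\begin{proof}
The module $W=P/\omega_nP$ is finite free over $\Z_p$. Choose $\eta\in p^n\Z_p$ such that
$\phi=\gamma-1+\eta$ has nonzero determinant on $W$. Then $B=W/\phi W$ is finite, and
$B/p^n=P_{G_n}/p^n$.

The filtration of $W$ by the submodules $\omega_sP/\omega_nP$ is $\phi$-stable. Its graded
pieces are $\Z_p$-free, and $\phi$ is injective on each of them. So $B$ has a subgroup $B'$
with a filtration whose $n$ graded pieces are
\[
B_s=\operatorname{Coker}\bigl(\phi\text{ on }\omega_{s-1}P/\omega_sP\bigr)
\qquad(1\leq s\leq n).
\]
We have $B_s/p=H^1((P/p)_{p^{s-1},p^s})$. Theorem~\ref{thm:log} therefore gives
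$d(B_s)=\kappa(P/p)s+O(1)$. By Lemma~\ref{lem:filtered},
\[
\len(B/p^n)=\len B[p^n]\geq\len B'[p^n]\geq\sum_{s=1}^nd(B_s).
\qedhere
\]
\end{proof}

\section{Class groups in Kummer towers}

In this section we compare $A_n$ with the coinvariants of the unramified Iwasawa module,
and deduce Theorems A and B.

\subsection{Galois and inertia groups}

Fix compatible roots of unity $\zeta_{p^n}$, and put $K_\infty=\bigcup K_n$ and
$L=K_\infty(\zeta_{p^\infty})$. The rule $g(\alpha_n)=\zeta_{p^n}^{t(g)}\alpha_n$ and the
cyclotomic character $\chi$ give an embedding
\[
(t,\chi)\colon\Gal(L/F)\lhook\joinrel\longrightarrow\Z_p\rtimes\Z_p^\times.
\]
The subgroup fixing $K_n$ is defined by $t\equiv0\pmod{p^n}$.

\begin{lem}\label{lem:inertia}
The inertia groups at the primes above $p$ are open in $\Z_p\rtimes\Z_p^\times$. The inertia
group at any other finite prime is trivial or open in $\Z_p$. Only finitely many primes of
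$F$ ramify in $L$.
\end{lem}

\begin{proof}
Let $k$ be the maximal unramified extension of a completion of $F$ above $p$. Then $\chi$ has
open image $U$ on the absolute Galois group of $k$. Suppose that the inertia group meets
$\Z_p$ trivially. Then the Kummer class of $\alpha$ over $k$ is inflated from the finite group
$H^1(U,\Z_p(1))$. So a nonzero power of $\alpha$ lies in $\bigcap_n(k^\times)^{p^n}$, which
consists of roots of unity. This is a contradiction, and the first claim follows. At the other
primes $\chi$ is unramified, and so is $L/F$ wherever $\alpha$ is a unit.
\end{proof}

Theorems A and B are insensitive to replacing $(F,\alpha)$ by $(K_{n_0},\alpha_{n_0})$.
Condition (Iw) is preserved by this replacement. Indeed, $K_{n_0}(\zeta_{p^{n_0+1}})$ is a Galois
$p$-extension of $F(\zeta_p)$, and the vanishing of the cyclotomic $\mu$-invariant ascends in such
extensions \cite{Iw73}. By Lemma~\ref{lem:inertia}, we may thus assume in the rest of this section
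that, in Notation~\ref{notn},
\[
\Gal(L/F)=G,\qquad\Gal(L/K_n)=G_n,\qquad\Gal(L/K_\infty)=\Gamma,
\]
and that every nontrivial inertia group at a finite prime contains $H$.

\subsection{Descent}

Let $\widetilde L$ be the maximal unramified abelian pro-$p$ extension of $L$, and put
$X=\Gal(\widetilde L/L)$.

\begin{prop}\label{prop:control}
\leavevmode
\begin{enumerate}
\item There are a $G$-submodule $Y$ with $TX\subset Y\subset X$, a compact $\Z_p$-module $Z$, and
a homomorphism $f\colon X\to Z$ factoring through $X_\Gamma$, such that
\[
A_n\simeq Z/f(\xi_nY)\qquad(n\geq0).
\]
\item The kernel and cokernel of the induced map $X_{G_n}\to A_n$ are generated over $\Z_p$ by a
bounded number of elements. In particular, uniformly in $n$ and $j$,
\[
\len(A_n/p^j)=\len(X_{G_n}/p^j)+O(j).
\]
\item The $G$-module $X$ is finitely generated. Under \textup{(Iw)}, it is finitely generated
over $\Lambda$.
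\end{enumerate}
\end{prop}

\begin{proof}
Put $L_n=K_n(\zeta_{p^\infty})$. Let $\widetilde L_n$ be its maximal unramified abelian pro-$p$
extension, and set $\calN_n=\Gal(\widetilde L/\widetilde L_n)$. The primes $w$ of $L_0$ which
ramify in the $\Z_p$-extension $L/L_0$ form a finite nonempty set, and all are totally ramified.
For each $w$, choose an inertia group in $\Gal(\widetilde L/L_0)$, and let $\tau_w$ be its element
lifting $\tau$. Fix one such prime $w_0$, write $\tau_w=x_w\tau_{w_0}$ with $x_w\in X$, and put
\[
Y=TX+\sum_w\Z_px_w.
\]
We now argue as in \cite[Lemmas~13.14--13.15]{Was97}. The group $\calN_n$ is generated by the
commutator subgroup $\omega_nX$ of $\Gal(\widetilde L/L_n)$ and by the elements
$\tau_w^{p^n}=(\xi_nx_w)\tau_{w_0}^{p^n}$. Thus $\calN_n$ surjects onto $H^{p^n}$, and
$\calN_n\cap X=\xi_nY$. The module $Y=\calN_0\cap X$ is $G$-stable because $\widetilde L_0/F$ is
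Galois.

Put $\calG_n=\Gal(\widetilde L/K_n)$ for $n\leq\infty$. The preceding description gives
$\calG_n=\calN_n\calG_\infty$ and $\calN_n\cap\calG_\infty=\xi_nY$. Hence
\[
\Gal(\widetilde L_n/K_n)\simeq\calG_\infty/\xi_nY.
\]
For each finite prime $\mathfrak q$ of $F$ ramified in $L$, fix an inertia group
$I_{\mathfrak q}\subset\calG_0$. It maps isomorphically onto $H\rtimes\Gamma_{\mathfrak q}$ for a
closed subgroup $\Gamma_{\mathfrak q}\subset\Gamma$. So $K_n$ has a single prime above
$\mathfrak q$, with inertia group
\[
I_{\mathfrak q}\cap\calG_n
=(I_{\mathfrak q}\cap\calN_n)(I_{\mathfrak q}\cap\calG_\infty).
\]
Let $Z$ be the largest abelian pro-$p$ quotient of $\calG_\infty$ in which all the groups
$I_{\mathfrak q}\cap\calG_\infty$ have trivial image. Let $f$ be the natural map. The Hilbert
$p$-class field of $K_n$ lies in $\widetilde L_n$, and infinite places play no role as $p$ is odd.
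This proves (1).

Since $\Gamma$ is procyclic, the abelianization of $\calG_\infty$ is an extension of $\Gamma$ by
$X_\Gamma$. The finitely many groups $I_{\mathfrak q}\cap\calG_\infty$ are procyclic. So
$X_\Gamma\to Z$ has finitely generated kernel and cokernel. Moreover, $\xi_nY/\omega_nX$ is
generated over $\Z_p$ by the elements $\xi_nx_w$. This proves (2).

Applying (2) over the base field $L^{G'}$ shows that $X_{G'}$ is finitely generated over $\Z_p$.
As $G'$ is pro-$p$, Nakayama's lemma shows that $X$ is finitely generated. Under (Iw), the module
$X/Y\simeq\Gal(\widetilde L_0/L_0)$ is finitely generated over $\Z_p$. Then so is $X/TX$, and (3)
follows.
\end{proof}

\subsection{The growth formulas}

\begin{thm}\label{thm:rank}
There are $\mu\in\Q_{\geq0}$ and $\kappa\in\Z_{\geq0}$ with $r_n=\mu p^n+\kappa n+O(1)$. Under
\textup{(Iw)}, we have $\mu=0$, and for each $j\geq1$ there is $\kappa_j\in\Z_{\geq0}$ with
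$\len(A_n/p^j)=\kappa_jn+O(1)$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:control}, $r_n=\dim(X/p)_{G_n}+O(1)$, and Theorem~\ref{thm:modp} applies
to $X/p$. Under (Iw), the $T$-power torsion of $X/p^j$ is finite, and the quotient by it is a
lattice. Theorem~\ref{thm:log} gives the last formula. The case $j=1$ gives $\mu=0$.
\end{proof}

\begin{thm}\label{thm:order}
\leavevmode
\begin{enumerate}
\item If $r_n$ is bounded, then $e_n=\lambda n+\nu$ for large $n$, with integers $\lambda\geq0$
and $\nu$.
\item Under \textup{(Iw)}, either $e_n=\lambda n+O(1)$ with $\lambda\in\Z_{\geq0}$, or
$\len(A_n/p^n)\geq n^2/2-O(n)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The dimension of $(X/p)_{G_n}$ is bounded. The kernel and cokernel of $Y/p\to X/p$ are killed
by $T$, so Lemma~\ref{lem:negligible} shows that $\dim(Y/p)_{G_n}$ is bounded too. By
Proposition~\ref{prop:contraction}, the groups $Z_n=f(\xi_nY)$ are finitely generated over $\Z_p$
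and satisfy $Z_{n+1}=pZ_n$ for large $n$. They are thus eventually free, of a fixed rank $\lambda$.
Since $A_n\simeq Z/Z_n$, we get $e_{n+1}-e_n=\lambda$ for large $n$.

(2) Let $P=\Hom_\Lambda(\Hom_\Lambda(X,\Lambda),\Lambda)$. This is a $G$-module which is finite free
over $\Lambda$. The map $X\to P$ has finite cokernel, and its kernel is the $\Lambda$-torsion of
$X$. If $\kappa(P/p)>0$, then Propositions~\ref{prop:control}(2) and~\ref{prop:quadratic} give
\[
\len(A_n/p^n)\geq\len(P_{G_n}/p^n)-O(n)\geq n^2/2-O(n).
\]

Suppose that $\kappa(P/p)=0$, so that $P/p$ is non-resonant. Put $X_0=X[p^\infty]$ and $X'=X/X_0$,
and let $Y'$ be the image of $Y$ in $X'$. The kernel of $X'\to P$ is finitely generated over $\Z_p$,
so $X'/p\to P/p$ has finite kernel and cokernel. By Lemma~\ref{lem:negligible}, both $X'/p$ and
$Y'/p$ are negligible.

Let $B_n$ be the image of $X_0$ in $A_n$. Then $A_n/B_n$ is the quotient of $Z/f(X_0)$ by the image
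of $\xi_nY'$. The argument of (1), applied to $Y'$, gives
\[
\len(A_n/B_n)=\lambda'n+O(1),\qquad\lambda'\in\Z_{\geq0}.
\]
The kernel of $(X_0)_{G_n}\to X_{G_n}$ is a quotient of $H_1(G_n,X')$. This group has a bounded
number of generators, since $H_1(G_n,X')/p$ embeds in $H_1(G_n,X'/p)$. By
Proposition~\ref{prop:control}(2), the kernel of the surjection $(X_0)_{G_n}\to B_n$ also has a
bounded number of generators. It is killed by a fixed power of $p$, so it has bounded order. Finally,
$X_0$ is an extension of a lattice by a finite module. Theorem~\ref{thm:log} gives
$\len B_n=\kappa'n+O(1)$ with $\kappa'\in\Z_{\geq0}$, and we take $\lambda=\lambda'+\kappa'$.
\end{proof}

\section{Towers with a nonzero linear term}

In this section we show that the new terms in Theorems A and B occur. Fix $r\geq1$ and a prime
$\ell\equiv1\pmod{p^r}$. Let $F_0$ be the subfield of $\Q(\zeta_\ell)$ of degree $p$, and put
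\[
E=\Q(\zeta_p),\qquad\pi=\zeta_p-\zeta_p^{-1},\qquad
\alpha=\frac{1+\ell\pi^3}{1-\ell\pi^3},\qquad F=EF_0.
\]

\begin{thm}\label{thm:example}
The Kummer tower of $(F,\alpha)$ has $\mu=0$. With $\rho=(p-1)p^{r-1}$, it satisfies
$\kappa\geq\rho$ and $e_n\geq\rho n^2/2-O(n)$.
\end{thm}

\begin{proof}
The element $\alpha-1$ has $\pi$-adic valuation $3$, so $\alpha$ is not a root of unity. It is not a
$p$-th power in $E$, because $p$-th powers of principal units of $\Z_p[\zeta_p]$ are congruent to
$1$ modulo $\pi^{p+1}$. So $E_n=E(\alpha_n)$ has degree $p^n$ over $E$. Since
$\alpha\bar\alpha=1$, all conjugates of $\alpha_n$ have absolute value one. Hence $E_n$ and
$K_n=E_nF_0$ are CM fields. The prime $\ell$ is unramified in $E_n$, and $K_n/E_n$ is cyclic of
degree $p$ and totally ramified above $\ell$. As $F$ is abelian, $\mu=0$.

The prime $\ell$ splits completely in $E$, so complex conjugation fixes no prime of $E_n$ above
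$\ell$. Let $g_n$ be the number of conjugate pairs of such primes. Since $\alpha\equiv1\pmod\ell$,
the primes of $E_n$ above a given prime of $E$ over $\ell$ correspond to the irreducible factors of
$x^{p^n}-1$ over $\F_\ell$. For $s\geq r$, the $p^s$-th cyclotomic polynomial has at least $\rho$
such factors. Thus $g_n\geq\rho(n-r)$.

We write a superscript minus for the part on which complex conjugation acts by $-1$. The group
$((\calO_{E_n}/\ell)^\times\otimes\Z_p)^-$ has $p$-rank $g_n$, while
$(\calO_{E_n}^\times\otimes\Z_p)^-$ is a cyclic group of roots of unity. So the minus part of the ray
class group of $E_n$ modulo $\ell$ has $p$-rank at least $g_n-1$. Let $N/E_n$ be the extension
corresponding to its maximal quotient of exponent $p$. It is disjoint from $K_n/E_n$, on whose Galois
group conjugation acts trivially. By Abhyankar's lemma, $NK_n/K_n$ is unramified. Therefore
\[
r_n\geq d(A_n^-)\geq g_n-1,
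\]
and so $\kappa\geq\rho$.

The extension $K_{n+1}/K_n$ is cyclic of degree $p$. The kernel of $A_n^-\to A_{n+1}^-$ embeds in
\[
H^1\bigl(\Gal(K_{n+1}/K_n),(\calO_{K_{n+1}}^\times\otimes\Z_p)^-\bigr),
\]
which has order at most $p$. The image of $A_n^-[p]$ in $A_{n+1}$ is killed by the norm to $A_n$. For
large $n$ this norm is surjective, since $K_{n+1}/K_n$ is then ramified. Hence
$e_{n+1}-e_n\geq g_n-2$ for large $n$. Summing gives the bound for $e_n$.
\end{proof}

\begin{rem}\label{rem:no-module}
Take $p\geq5$, and use Chebotarev's theorem to choose $\ell$ so that $p$ is not a $p$-th power modulo
$\ell$. Then $F$ has a single prime above $p$, and $\pi$ is a uniformizer there. For
$(i,j)\not\equiv(0,0)\pmod p$, the element $\zeta_p^i\alpha^j-1$ has valuation $1$ or $3$, both less
than $p$. So $F(\zeta_{p^2},\alpha_1)/F$ is totally ramified of degree $p^2$. The inertia group thus
surjects onto the Frattini quotient of $\Z_p\rtimes(1+p\Z_p)$, and $L/F$ is totally ramified above
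$p$. This is the setting of \cite{Lei17}.

If $(\gamma-1)X$ were a $\Lambda$-submodule of $X$, then $X_\Gamma/p$ would be a finitely generated
$R$-module. This would give $r_n=\mu'p^n+O(1)$ for some $\mu'$, contradicting
$r_n=\kappa n+O(1)$ with $\kappa>0$. So the $\Lambda$-module structure of $X$ does not descend to
$X_\Gamma$.
\end{rem}

\appendix
\section{A length inequality for filtered groups}

This appendix supplies the elementary estimate used in Proposition~\ref{prop:quadratic}.

\begin{lem}\label{lem:filtered}
Let $B$ be a finite abelian $p$-group with a filtration whose graded pieces are $B_1,\dots,B_n$. Then
$\len B[p^n]\geq\sum_{s=1}^nd(B_s)$.
\end{lem}

\begin{proof}
Decompose $B$ into cyclic factors, and let $C$ be the sum of those of order at least $p^n$. Then
$\len B[p^n]=\len(B/C)+n\,d(C)$. Let $C_s\subset B_s$ be the graded pieces of the induced filtration
on $C$. We have
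\[
d(B_s)\leq d(C_s)+\len(B_s/C_s)\leq d(C)+\len(B_s/C_s).
\]
Summing over $s$ proves the lemma, since $\sum_s\len(B_s/C_s)=\len(B/C)$.
\end{proof}

\end{document}
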